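\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{thm}[pro]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[pro]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\begin{document}
\title{STRONG SINGULARITY IN\\ UNITARILY INVARIANT NORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

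\begin{abstract}
We show that a singular masa in a type $II_1$ factor is strongly singular in
every unitarily invariant norm, with the optimal constant $1$. For an arbitrary
masa or irreducible subfactor we estimate the distance from a unitary to the
normalizer in all of these norms at once. In the operator norm we obtain the
constant $1$ for every masa in every von~Neumann algebra. We also prove that two
abelian von~Neumann algebras, or two irreducible subfactors of a type $II_1$
factor, are unitarily conjugate unless their Kadison--Kastler distance takes its
largest possible value.
\end{abstract}

\section{Introduction}\label{sec1}

A maximal abelian self-adjoint subalgebra (masa) $\A$ of a type $II_1$ factor
$\M$ is singular if it contains every unitary which normalizes it, \cite{Dix}.
Sinclair and Smith, \cite{SS1}, introduced a metric form of this condition,
calling $\A$ strongly singular if
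\begin{equation}\label{eq1.1}
\|u-\E_{\A}(u)\|_2\le \|\E_{u\A u^*}-\E_{\A}\|_{\infty,2}
\end{equation}
for all unitaries $u\in\M$. They proved (\ref{eq1.1}) for the algebras of infinite
malnormal subgroups, and for masas whose conditional expectations are asymptotic
homomorphisms. They also showed that Popa's invariant $\delta(\A)$, \cite{Po2}, is
$1$ for these masas. Both conclusions are now known for all singular masas, by
\cite{SSWW} and \cite{Po4} respectively. For an arbitrary masa, the distance from
$u$ to the normalizer is at most a fixed multiple of the right hand side of
(\ref{eq1.1}), the multiple being $31$ in \cite{SS2} and $90$ in \cite{PSS}.
Grossman and Wiggins, \cite{GW}, proved that singular subfactors satisfy
(\ref{eq1.1}) up to a factor of $13$, and that some factor is needed.

All of these results concern the 2-norm, and their proofs rely on orthogonality.
Our purpose is to remove this restriction. An estimate in the 2-norm gives no
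control of a unitary in the operator norm. It also gives the wrong order of
magnitude in the other $L^p$-norms when the unitary differs from $1$ only on a
small projection. Nevertheless, the inequality turns out to hold in each norm
separately.

The second section introduces the distances $d_\nu$ associated with a unitarily
invariant norm $\|\cdot\|_\nu$. In the third we prove that every singular masa
satisfies
\begin{equation}\label{eq1.2}
d_\nu(u,\A)\le d_\nu(u\A u^*,\A)\le 2\,d_\nu(u,\A),
\end{equation}
and that its Popa invariant is $1$ in every such norm (Theorem \ref{thm3.2} and
Corollary \ref{cor3.3}). Both constants in (\ref{eq1.2}) are optimal for each masa
and each norm, and the 2-norm case of the first inequality gives (\ref{eq1.1}).
The inequalities also hold for the algebras of infinite malnormal subgroups.

The fourth section drops the hypothesis of singularity. For any masa or irreducible
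subfactor $\N$ and any unitary $u$, we find a normalizing unitary $n$ and a
contraction $a\in\N$ such that
\begin{equation}\label{eq1.3}
\|u-na\|_\nu\le C\,\|\E_{u\N u^*}-\E_{\N}\|_{\infty,\nu}
\end{equation}
for all $\nu$ simultaneously. Here $C=1+\sqrt2$ for masas and $C=4$ for subfactors
(Theorem \ref{thm4.4}). We do not claim that these two constants are optimal.

The last section treats the operator norm, where the optimal constant can be reached
without singularity, a trace or a conditional expectation. For every masa $\A$ in
every von~Neumann algebra we obtain $\|u-na\|\le d_\infty(u\A u^*,\A)$ (Corollary
\ref{cor5.3}). This rests on a result about the Kadison--Kastler distance,
\cite{KK}. Sufficiently close abelian algebras are unitarily conjugate,
\cite{Ch1,Ph}, as are sufficiently close subalgebras of a finite algebra,
\cite{Ch2}. We show that, for abelian algebras and for irreducible subfactors, any
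distance less than $1$ suffices (Theorems \ref{thm5.2} and \ref{thm5.5}). The
distance never exceeds $1$, so this threshold is optimal.

We have borrowed several ideas. The weak asymptotic homomorphism property comes
from \cite{RSS}. Averaging the Jones projection is due to Christensen, \cite{Ch3},
and was developed in \cite{Po4,PSS,GW}. Lemma \ref{lem5.1} is a form of the
$\sin2\theta$ theorem of Davis and Kahan, \cite{DK}, and Lemma \ref{lem5.4} is a
form of Popa's local quantization, \cite{Po1,Po3}. The Kadison--Kastler distance
between masas in the $2\times2$ matrices was recently computed in \cite{GK}.

\section{Preliminaries}\label{sec2}

Unless we say otherwise, $\M$ is a type $II_1$ factor with normalized trace $\tr$,
and $\E_{\N}$ is the trace preserving conditional expectation onto a von~Neumann
subalgebra $\N$. The operator norm is $\|\cdot\|$. The symbol $\|\cdot\|_\nu$ denotes
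any norm on $\M$ such that $\|1\|_\nu=1$ and $\|vxw\|_\nu=\|x\|_\nu$ for all unitaries
$v,w$. The $L^p$-norms, $1\le p\le\infty$, are examples.

By \cite{FHNS}, each such norm is a supremum of positive linear combinations of the
Ky Fan norms
\begin{equation}\label{eq2.1}
\|x\|_{(t)}=\inf\{\|y\|_1+t\|z\|\colon x=y+z\}
=\sup\{|\tr(xy)|\colon \|y\|\le1,\ \|y\|_1\le t\},
\end{equation}
where $0<t\le1$. We will use three consequences of this.
\begin{itemize}
\item[(N1)] $\|axb\|_\nu\le\|a\|\,\|x\|_\nu\|b\|$ and $\|x^*\|_\nu=\|x\|_\nu$.
\item[(N2)] $\|\cdot\|_\nu$ is $w^*$-lower semicontinuous.
\item[(N3)] A linear map on $\M$ which has norm at most $K$ for both $\|\cdot\|$
and $\|\cdot\|_1$ has norm at most $K$ for $\|\cdot\|_\nu$.
\end{itemize}

For $x\in\M$, subalgebras $\N$ and $\Q$, and a linear map $\phi$ on $\M$, put
\begin{align}
d_\nu(x,\N)&=\inf\{\|x-a\|_\nu\colon a\in\N,\ \|a\|\le1\},\nonumber\\
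d_\nu(\Q,\N)&=\sup\{d_\nu(x,\N)\colon x\in\Q,\ \|x\|\le1\},\label{eq2.2}\\
\|\phi\|_{\infty,\nu}&=\sup\{\|\phi(x)\|_\nu\colon \|x\|\le1\}.\nonumber
\end{align}
The infimum is attained, by (N2). Clearly $d_\nu(\Q,\N)\le1$ and
\begin{equation}\label{eq2.3}
d_\nu(\Q,\N)\le\|\E_{\Q}-\E_{\N}\|_{\infty,\nu}.
\end{equation}
For a unitary $u$ we have $d_2(u,\N)=\|u-\E_{\N}(u)\|_2$. The distance $d_\infty$,
formed with the operator norm, makes sense in any von~Neumann algebra. The larger of
$d_\infty(\Q,\N)$ and $d_\infty(\N,\Q)$ is the Kadison--Kastler distance.

\begin{pro}\label{pro2.1}
For every von~Neumann subalgebra $\N$ and every unitary $u\in\M$,
\begin{equation}\label{eq2.4}
d_\nu(u\N u^*,\N)\le2\,d_\nu(u,\N).
\end{equation}
\end{pro}

\begin{proof}
If $x,a\in\N$ are contractions, then so is $axa^*$. Apply (N1) to
$uxu^*-axa^*=(u-a)xu^*+ax(u-a)^*$.
\end{proof}

\begin{defn}\label{defn2.2}
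A von~Neumann subalgebra $\N$ is strongly singular for $\|\cdot\|_\nu$ if
\begin{equation}\label{eq2.5}
d_\nu(u,\N)\le d_\nu(u\N u^*,\N)
\end{equation}
for all unitaries $u\in\M$. $\hfill\square$
\end{defn}

By (\ref{eq2.3}), the 2-norm case of (\ref{eq2.5}) implies (\ref{eq1.1}). For any
norm, (\ref{eq2.5}) forces the normalizing unitaries of $\N$ to lie in $\N$.

\begin{pro}\label{pro2.3}
Let $\A$ be a masa in $\M$ and let $\|\cdot\|_\nu$ be any unitarily invariant norm.
For $\N=\A$, neither (\ref{eq2.4}) nor (\ref{eq2.5}) holds for all unitaries with a
smaller constant on the right.
\end{pro}

\begin{proof}
Take a projection $p\in\A$ of trace $1/2$, and put $s=2p-1$. Let $r\in\M$ be a
self-adjoint unitary with $rpr=1-p$, so that $rs=-sr$, and let $u_t=e^{itr}$. For
$a\in\A$,
\begin{equation}\label{eq2.6}
2i\sin t\ r=u_t-su_ts=(u_t-a)-s(u_t-a)s.
\end{equation}
Thus $d_\nu(u_t,\A)=|\sin t|$, the value being attained at $a=\cos t$. Since
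$u_tsu_t^*=u_{2t}s$, we also have
$|\sin2t|\le d_\nu(u_t\A u_t^*,\A)\le1$. Let $t\to0$ for (\ref{eq2.4}), and take
$t=\pi/2$ for (\ref{eq2.5}).
\end{proof}

\section{Singular masas and malnormal subgroups}\label{sec3}

Recall from \cite{RSS,SSWW} that $\N$ has the weak asymptotic homomorphism property
if there is a net of unitaries $w_i\in\N$ such that
\begin{equation}\label{eq3.1}
\lim_i\|\E_{\N}(xw_iy)-\E_{\N}(x)w_i\E_{\N}(y)\|_2=0,\qquad x,y\in\M.
\end{equation}
Earlier proofs of strong singularity use (\ref{eq3.1}) to calculate a 2-norm. We use
it only to identify a weak limit.

\begin{lem}\label{lem3.1}
Let $\N$ have the weak asymptotic homomorphism property, and let $x\in\M$ and
$\gamma\ge0$. Suppose that for each unitary $w\in\N$ there is a contraction
$a\in\N$ with $\|xw-ax\|_\nu\le\gamma$. Then there is $b\in\N$ such that
$\|b\|\le\|\E_{\N}(x)\|$ and $\|x-b\|_\nu\le\gamma$.
\end{lem}

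\begin{proof}
Let $w_i$ satisfy (\ref{eq3.1}), and let $a_i$ be the contraction corresponding to
$w_i^*$. Then $\|x-a_ixw_i\|_\nu\le\gamma$. Put $\xi=x-\E_{\N}(x)$. For $y\in\M$,
\begin{equation}\label{eq3.2}
|\tr(a_i\xi w_iy)|=|\tr(a_i\E_{\N}(\xi w_iy))|\le\|\E_{\N}(\xi w_iy)\|_2\to0.
\end{equation}
The bounded net $a_i\xi w_i$ therefore tends to $0$ in the $w^*$-topology. Hence a
$w^*$-cluster point $b$ of $a_i\E_{\N}(x)w_i$ is also a cluster point of $a_ixw_i$,
and the result follows from (N2).
\end{proof}

\begin{thm}\label{thm3.2}
Let $\N\subseteq\M$ have the weak asymptotic homomorphism property, and let
$\|\cdot\|_\nu$ be any unitarily invariant norm.
\begin{itemize}
\item[(i)] For every unitary $u\in\M$,
\begin{equation}\label{eq3.3}
d_\nu(u,\N)\le d_\nu(u\N u^*,\N)\le2\,d_\nu(u,\N).
\end{equation}
\item[(ii)] If $\N$ is abelian, and $v\in\M$ is a partial isometry for which $v^*v$
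and $vv^*$ are orthogonal projections in $\N$, then
\begin{equation}\label{eq3.4}
d_\nu(v\N v^*,\N)=\|v^*v\|_\nu.
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(i)~~We have $\|uw-au\|_\nu=\|uwu^*-a\|_\nu$. Thus Lemma \ref{lem3.1} applies with
$x=u$ and $\gamma=d_\nu(u\N u^*,\N)$, giving the first inequality. The second is
Proposition \ref{pro2.1}.

(ii)~~Each unitary $w\in\N$ commutes with $v^*v$, so $vw-av=(vwv^*-a)v$. Thus Lemma
\ref{lem3.1} applies with $x=v$ and $\gamma=d_\nu(v\N v^*,\N)$. Since
$\E_{\N}(v)=vv^*\E_{\N}(v)v^*v=0$, the element $b$ is $0$, and so
$\|v^*v\|_\nu=\|v\|_\nu\le\gamma$. Conversely, a contraction $y\in v\N v^*$ satisfies
$y=vv^*y$, so $\|y\|_\nu\le\|v\|_\nu$.
\end{proof}

For the 2-norm, (\ref{eq3.4}) is the assertion that Popa's invariant is $1$.

\begin{cor}\label{cor3.3}
The following are equivalent for a masa $\A$ in a type $II_1$ factor:
\begin{itemize}
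\item[(i)] $\A$ is singular;
\item[(ii)] $\A$ is strongly singular for some unitarily invariant norm;
\item[(iii)] $\A$ satisfies (\ref{eq3.3}) and (\ref{eq3.4}) for every unitarily
invariant norm.
\end{itemize}
\end{cor}

\begin{proof}
Every singular masa has the weak asymptotic homomorphism property, \cite{SSWW}, so
(i) implies (iii). The other implications are immediate.
\end{proof}

\begin{cor}\label{cor3.4}
Let $G$ be an infinite subgroup of a countable I.C.C. group $\Gamma$, such that
$xGx^{-1}\cap G=\{e\}$ for $x\notin G$. Then $\N=VN(G)$ satisfies (\ref{eq3.3}) in
$VN(\Gamma)$ for every unitarily invariant norm. If $G$ is abelian, then $\N$ also
satisfies (\ref{eq3.4}).
\end{cor}

\begin{proof}
For $x,y\in\bb C\Gamma$, the equation $\E_{\N}(xgy)=\E_{\N}(x)g\E_{\N}(y)$ holds for
all but finitely many $g\in G$, \cite[Lemma 3.1]{SS1}. By the Kaplansky density
theorem, any sequence of distinct elements of $G$ satisfies (\ref{eq3.1}).
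\end{proof}

This covers the free factors of free groups, and the maximal cyclic subgroups of
torsion free non-elementary hyperbolic groups.

\section{Arbitrary masas and irreducible subfactors}\label{sec4}

Let $e$ be the projection of $L^2(\M)$ onto $L^2(\N)$, let $J$ be the canonical
conjugation, and let $\langle\M,e\rangle=(J\N J)'$ be the basic construction. Its
trace satisfies $\Tr(xey)=\tr(xy)$ for $x,y\in\M$. We regard $\M$ as a subspace of
$L^2(\M)$, and write $T(x)$ for the value of an operator $T$ on the vector $x$. Since
$e\langle\M,e\rangle e=\N e$,
\begin{equation}\label{eq4.1}
\|S(1)\|_2^2=\Tr(eS^*Se)\le\Tr(S^*S),\qquad S\in\langle\M,e\rangle.
\end{equation}

Let $\theta\in\langle\M,e\rangle$ be a projection of finite trace, and let
$\Q\subseteq\M$ be a von~Neumann subalgebra. The \emph{average of $\theta$ over $\Q$}
is the orthogonal projection $h$ of $\theta$ onto the elements of
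$L^2(\langle\M,e\rangle,\Tr)$ which commute with $\Q$. It is the limit, both in
$\|\cdot\|_{2,\Tr}$ and strongly, of convex combinations of the operators
$w\theta w^*$ with $w$ unitary in $\Q$ (see \cite[Proposition 2.4]{PSS}). Thus
$0\le h\le1$, and $\Tr(hp)=\Tr(\theta p)$ for each projection
$p\in\Q'\cap\langle\M,e\rangle$ of finite trace.

The first lemma allows us to use the functional calculus of $h$ in every norm.

\begin{lem}\label{lem4.1}
Let $T\in\langle\M,e\rangle$ be self-adjoint, and suppose that
\begin{equation}\label{eq4.2}
\Tr(y^*T^2y)\le K^2\|y\|_2^2,\qquad y\in\M.
\end{equation}
Then $T$ maps $\M$ into $\M$, and $\|T(x)\|_\nu\le K\|x\|_\nu$ for every unitarily
invariant norm.
\end{lem}

\begin{proof}
Let $x,y\in\M$, and write $y=y_1y_2$ with $\|y_1\|_2^2=\|y_2\|_2^2=\|y\|_1$. Apply
(\ref{eq4.1}) to $S=y_1^*Tx$. This gives
\begin{align}
|\langle T(x),y\rangle|=|\langle S(1),y_2\rangle|
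&\le\Tr(y_1^*Txx^*Ty_1)^{1/2}\|y_2\|_2\nonumber\\
&\le K\|x\|\,\|y_1\|_2\|y_2\|_2=K\|x\|\,\|y\|_1.\label{eq4.3}
\end{align}
Hence $T(x)\in\M$ and $\|T(x)\|\le K\|x\|$. Since $T$ is self-adjoint, (\ref{eq4.3})
also gives $\|T(y)\|_1\le K\|y\|_1$. Now use (N3).
\end{proof}

For the rest of this section $u\in\M$ is a unitary, and $h$ is the average of $ueu^*$
over $\N$. Lower semicontinuity of the trace gives
\begin{equation}\label{eq4.4}
\Tr(y^*hy)\le\|y\|_2^2,\qquad y\in\M.
\end{equation}
Consequently, if a real Borel function $g$ satisfies $g(t)^2\le K^2t$ on $[0,1]$,
then Lemma \ref{lem4.1} applies to $g(h)$. We abbreviate
\begin{equation}\label{eq4.5}
\Delta_\nu=\|\E_{u\N u^*}-\E_{\N}\|_{\infty,\nu}
=\|\E_{u^*\N u}-\E_{\N}\|_{\infty,\nu},
\end{equation}
the two norms being equal by conjugation with $u$.

\begin{lem}\label{lem4.2}
Let $0<\lambda<1$, and let $f$ be the spectral projection of $h$ for $(\lambda,1]$.
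Then $y=(hf)(u)$ is a contraction in $\M$ which lies in the range of $f$, and
\begin{equation}\label{eq4.6}
\|u-y\|_\nu\le\Big(1+\frac{\sqrt\lambda}{1-\lambda}\Big)\Delta_\nu
\end{equation}
for every unitarily invariant norm.
\end{lem}

\begin{proof}
Since $(hf)^2\le h$, Lemma \ref{lem4.1} shows that $y$ is a contraction in $\M$. For
a unitary $w\in\N$,
\begin{equation}\label{eq4.7}
u-(wueu^*w^*)(u)=wu\big(u^*w^*u-\E_{\N}(u^*w^*u)\big).
\end{equation}
This element has operator norm at most $2$, and $\|\cdot\|_\nu$-norm at most
$\Delta_\nu$. Taking convex combinations and using (N2), we obtain
$\|u-h(u)\|_\nu\le\Delta_\nu$.

Let $g(t)=t/(1-t)$ on $[0,\lambda]$, and let $g(t)=0$ on $(\lambda,1]$. Then
\begin{equation}\label{eq4.8}
(1+g(h))(1-h)=1-hf,\qquad g(t)^2\le\frac{\lambda}{(1-\lambda)^2}\,t.
\end{equation}
Thus $u-y=(1+g(h))(u-h(u))$, and Lemma \ref{lem4.1} gives (\ref{eq4.6}).
\end{proof}

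It remains to identify the range of $f$.

\begin{lem}\label{lem4.3}
If $\N=\A$ is a masa and $\lambda=1/2$, then the range of $f$ is contained in
$nL^2(\A)$ for some unitary $n$ which normalizes $\A$.
\end{lem}

\begin{proof}
The algebra $\langle\M,e\rangle$ is of type I with center $J\A J$, and $e$ is an
abelian projection with central support $1$. For a projection $p\in\A$ we have
$\Tr(hp)\le\tr(p)$ and $\Tr(hJpJ)\le\tr(p)$, because equality holds when $h$ is
replaced by any $wueu^*w^*$. Since $h>1/2$ on the range of $f$, it follows that
\begin{equation}\label{eq4.9}
\Tr(fp)<2\tr(p),\qquad\Tr(fJpJ)<2\tr(p)\qquad(p\ne0).
\end{equation}
By the second inequality, $fJpJ$ cannot contain two orthogonal copies of $eJpJ$. So
$f$ is abelian, and there is a partial isometry $W\in\langle\M,e\rangle$ with
$WW^*=f$ and $W^*W=ze$ for a projection $z\in\A$.

As $f$ commutes with $\A$, the equation $W^*aW=\pi(a)e$ defines a normal
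$*$-homomorphism $\pi\colon\A\to\A z$ with $\pi(1)=z$. Put $\zeta=W(1)\in L^2(\M)$.
The range of $f$ is the closure of $\zeta\A$, and for $a\in\A$,
\begin{equation}\label{eq4.10}
a\zeta=\zeta\pi(a),\qquad\E_{\A}(\zeta^*\zeta)=z,\qquad\Tr(fa)=\tr(a\zeta\zeta^*).
\end{equation}
The first equation shows that $m=\zeta\zeta^*$ commutes with $\A$, so $m$ is a
function in $L^1(\A)$. By (\ref{eq4.9}), $m<2$ almost everywhere.

Let $\zeta=m^{1/2}v$ be the polar decomposition and put $q=v^*v\le z$. Then
$vv^*\in\A$ and $av=v\pi(a)$. Thus $q$ commutes with $\pi(\A)$, and
$\pi(\A)q=v^*\A v$ is a masa in $q\M q$. Moreover $\zeta^*\zeta=\pi(m)q$, so
$\pi(m)\E_{\A}(q)=z$. Hence
\begin{equation}\label{eq4.11}
\E_{\A}(q)>1/2\quad\text{almost everywhere on }z.
\end{equation}

Let $p\le z$ be a projection in $\A$. Then $qpq$ commutes with $\pi(\A)q$, so
$qpq=bq$ for some $b\in\pi(\A)$ with $0\le b\le z$. This gives $(pqp)^2=b\,pqp$, and
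so $pqp\le bp$. Applying $\E_{\A}$ and (\ref{eq4.11}), we find that $b>1/2$ on $p$.
The same argument with $z-p$ and $z-b$ shows that $b<1/2$ on $z-p$. Therefore $p$ is
a spectral projection of $b$, and we conclude that $\pi(\A)=\A z$.

It follows that $q$ commutes with $\A$, so $q\in\A$ and $v^*\A v=\A q$. A partial
isometry with these properties has the form $v=nq$ for a normalizing unitary $n$,
\cite{JP}. Finally, $\zeta=v\pi(m)^{1/2}\in n\A$.
\end{proof}

\begin{thm}\label{thm4.4}
Let $\N$ be a masa or an irreducible subfactor in a type $II_1$ factor $\M$, and let
$u\in\M$ be a unitary. Then there are a unitary $n$ normalizing $\N$ and a
contraction $a\in\N$ such that
\begin{equation}\label{eq4.12}
\|u-na\|_\nu\le C\,\|\E_{u\N u^*}-\E_{\N}\|_{\infty,\nu}
\end{equation}
for every unitarily invariant norm. We may take $C=1+\sqrt2$ for masas and $C=4$ for
subfactors.
\end{thm}

\begin{proof}
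For masas, combine Lemmas \ref{lem4.2} and \ref{lem4.3}, and put $a=n^*y$.

Now let $\N$ be an irreducible subfactor. Take $\lambda=1/\sqrt2$, for which the
constant in (\ref{eq4.6}) is less than $4$. Let $f'$ be the projection obtained from
$u^*$ in the way that $f$ was obtained from $u$. If $f=0$ or $f'=0$, then Lemma
\ref{lem4.2} and (\ref{eq4.5}) give $\|u\|_\nu=\|u^*\|_\nu\le4\Delta_\nu$, and we may
take $a=0$. So assume that both are nonzero.

Let $p\in\N'\cap\langle\M,e\rangle$ be a nonzero projection of finite trace. The
normal functional $x\mapsto\Tr(px)$ on $\M$ is invariant under conjugation by the
unitaries of $\N$, so it equals $\Tr(p)\tr$. Applying Lemma \ref{lem4.1} to $p$ in
the 2-norm, we find that $\Tr(p)\ge1$. Since $\Tr(h)\le1$, it follows that
\begin{equation}\label{eq4.13}
1\le\Tr(f)<\sqrt2,
\end{equation}
and that $f$ is minimal in $\N'\cap\langle\M,e\rangle$. Thus $H=fL^2(\M)$ is an
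irreducible $\N$-bimodule of right dimension $\Tr(f)$. Also
\begin{equation}\label{eq4.14}
\|f(u)\|_2^2=\Tr(fueu^*)=\Tr(fh)>1/2.
\end{equation}

In the same way, $H'=Jf'L^2(\M)$ is an irreducible bimodule whose left dimension lies
in $[1,\sqrt2)$, and the projection of $u$ onto $H'$ has squared norm greater than
$1/2$. So $H$ and $H'$ are not orthogonal, and hence they are isomorphic. The index
of $\N f$ in $f\langle\M,e\rangle f$ is the product of the left and right dimensions
of $H$, which is less than $2$. By Jones' theorem, \cite{Jo}, this index is $1$.
Therefore $\Tr(f)=1$ and $\N f=f\langle\M,e\rangle f$.

Choose $W$ with $W^*W=e$ and $WW^*=f$. Then $W^*xW=\pi(x)e$ defines an automorphism
$\pi$ of $\N$, and the unit vector $n=W(1)$ satisfies $xn=n\pi(x)$ for $x\in\N$.
Since $nn^*$ commutes with $\N$, it is $1$. Thus $n$ is a normalizing unitary and
$H=nL^2(\N)$. Lemma \ref{lem4.2} completes the proof, with $a=n^*y$.
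\end{proof}

\begin{cor}\label{cor4.5}
If $\N$ is a singular subfactor of $\M$, then
$d_\nu(u,\N)\le4\|\E_{u\N u^*}-\E_{\N}\|_{\infty,\nu}$ for every unitary $u$ and every
unitarily invariant norm.
\end{cor}

\begin{proof}
A singular subfactor is irreducible, and the unitary $n$ lies in $\N$.
\end{proof}

\begin{rem}\label{rem4.6}
Write $a=w|a|$ with $w$ unitary in $\N$. From
\[0\le1-|a|\le1-a^*a=(u-na)^*u+(na)^*(u-na)\]
we obtain $\|u-nw\|_\nu\le3\|u-na\|_\nu$. Thus a single normalizing unitary lies
within $8\Delta_\nu$ of $u$ for masas, and within $12\Delta_\nu$ for subfactors, in
all of the norms. $\hfill\square$
\end{rem}

\section{Strong singularity and the Kadison--Kastler distance}\label{sec5}

Throughout this section $0\le\gamma<1$ and $c=\sqrt{1-\gamma^2}$. A symmetry is a
self-adjoint unitary. In the first three results $\M$ is an arbitrary von~Neumann
algebra, and subalgebras contain its identity.

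\begin{lem}\label{lem5.1}
Let $s$ be a symmetry, and let $b$ be self-adjoint with $\|s-b\|\le\gamma$. Then
$b$ is invertible, and the symmetry $t=b|b|^{-1}$ satisfies $\re(ts)\ge c$.
\end{lem}

\begin{proof}
Invertibility is clear. Put $X=\re(ts)=t(s+tst)/2$. Since
$s-tst=(s-b)-t(s-b)t$, the imaginary part of the unitary $ts$ has norm at most
$\gamma$. Thus $X^2\ge c^2$, and it suffices to show that $X\ge0$.

We have $\|1-bs\|\le\gamma$, so $\re(bs)\ge1-\gamma$. Averaging this with its
conjugate by $t$ gives $\re(|b|X)\ge1-\gamma$. If $\xi_k$ are approximate unit
eigenvectors of $X$ for a spectral value $\mu$, then
$\mu\langle|b|\xi_k,\xi_k\rangle\ge1-\gamma-o(1)$. Hence $\mu>0$.
\end{proof}

\begin{thm}\label{thm5.2}
Let $\A$ and $\B$ be abelian von~Neumann subalgebras of $\M$ with
$d_\infty(\B,\A)=\gamma<1$. Then there is an invertible contraction $y\in\M$, with
polar decomposition $y=v|y|$, such that $|y|\in\B'$, $v\B v^*\subseteq\A$, and
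\begin{equation}\label{eq5.1}
\|1-cy\|\le\gamma,\qquad\|1-v\|\le2\sin(\tfrac12\arcsin\gamma).
\end{equation}
If also $d_\infty(\A,\B)<1$, then $v\B v^*=\A$.
\end{thm}

\begin{proof}
For each symmetry $s\in\B$, Lemma \ref{lem5.1} provides a symmetry $t(s)\in\A$ with
\begin{equation}\label{eq5.2}
\re(t(s)s)\ge c.
\end{equation}
We first show that $t$ is multiplicative.

Let $\chi$ be a character of $\A$, and extend it to a state $\psi$ on $\M$. Then
$\psi(ax)=\chi(a)\psi(x)$ for $a\in\A$ and $x\in\M$. By (\ref{eq5.2}), $\chi(t(s))$
is the sign of $\psi(s)$. If $w\in\B$ is unitary, then $\|1-a^*w\|\le\gamma$ for some
$a\in\A$, and so $\psi(w)\ne0$.

Given symmetries $s_1,s_2\in\B$, let $q_1,\dots,q_k$ be the minimal projections of
the algebra they generate. If $\psi(q_j)\le1/2$ for all $j$, then these numbers are
the side lengths of a closed polygon, possibly degenerate. There are then unimodular
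scalars $z_j$ with $\psi(\sum z_jq_j)=0$, which we have just excluded. So
$\psi(q_j)>1/2$ for some $j$. For $s\in\{s_1,s_2,s_1s_2\}$, the sign of $\psi(s)$ is
therefore the value of $s$ on $q_j$. Thus
$\chi(t(s_1s_2))=\chi(t(s_1))\chi(t(s_2))$ for all $\chi$, as required.

The symmetries of $\B$ form an abelian group. Let $y$ be the $w^*$-average of $t(s)s$
with respect to an invariant mean on this group. Then
\begin{equation}\label{eq5.3}
\|y\|\le1,\qquad\re y\ge c,\qquad ys=t(s)y
\end{equation}
for all symmetries $s\in\B$. Thus $y$ is invertible, $y^*y$ commutes with $\B$, and
$vsv^*=t(s)$. Since the symmetries generate $\B$, we have $v\B v^*\subseteq\A$.
Moreover
\begin{equation}\label{eq5.4}
(1-cy)^*(1-cy)=1-2c\re y+c^2y^*y\le1-c^2=\gamma^2.
\end{equation}
If $\xi_k$ are approximate unit eigenvectors of $v$ for a spectral value $\mu$, then
$\langle y\xi_k,\xi_k\rangle=\mu\langle|y|\xi_k,\xi_k\rangle+o(1)$. So $\re\mu\ge c$
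and $\|1-v\|^2\le2-2c$, which completes the proof of (\ref{eq5.1}).

Finally, suppose that $d_\infty(\A,\B)<1$, and let $r\in\A$ be a symmetry. By Lemma
\ref{lem5.1} there is a symmetry $s\in\B$ for which $\re(rs)$ is positive and
invertible. Then $\chi(r)$ is the sign of $\psi(s)$ for every $\chi$, so
$r=t(s)\in v\B v^*$.
\end{proof}

\begin{cor}\label{cor5.3}
Let $\A$ be a masa in any von~Neumann algebra $\M$, and let $u\in\M$ be a unitary.
Then there are a unitary $n$ normalizing $\A$ and a contraction $a\in\A$ such that
\begin{equation}\label{eq5.5}
\|u-na\|\le d_\infty(u\A u^*,\A).
\end{equation}
In particular, $\A$ is singular if and only if
$d_\infty(u,\A)\le d_\infty(u\A u^*,\A)$ for all unitaries $u$.
\end{cor}

\begin{proof}
If the right hand side of (\ref{eq5.5}) is $1$, take $a=0$. Otherwise apply Theorem
\ref{thm5.2} to $\B=u\A u^*$ and put $n=vu$. Then $n\A n^*$ is a masa contained in
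$\A$, so $n$ normalizes $\A$. Since $|y|\in\B'\cap\M=\B$, the contraction
$a=cu^*|y|u$ lies in $\A$, and $u-na=(1-cy)u$.
\end{proof}

Proposition \ref{pro2.3}, applied to a singular masa, shows that the constant in
(\ref{eq5.5}) is optimal.

We now return to a type $II_1$ factor $\M$ and to the notation $e$ and $\Tr$ of the
fourth section.

\begin{lem}\label{lem5.4}
Let $\Q\subseteq\M$ be a type $II_1$ subfactor, and let $h$ be the average of $e$ over
$\Q$. Then $h$ is a $\|\cdot\|_{2,\Tr}$-limit of operators $\sum_iq_ieq_i$, where
$\{q_i\}$ is a finite partition of $1$ into projections of $\Q$.
\end{lem}

\begin{proof}
All norms of operators in this proof are $\|\cdot\|_{2,\Tr}$. Each map
$Y\mapsto\sum q_iYq_i$ is an orthogonal projection which fixes $h$, and these
projections decrease as the partition is refined. Let $\cl Z$ be the space of
elements of $L^2(\langle\M,e\rangle,\Tr)$ which commute with $\Q$. Write
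$e-h=Y_0+Y_1$, where $Y_0$ lies in the closed span of $\Q\cl Z$ and $Y_1$ is
orthogonal to it.

Since $\Q$ is a factor, $\langle bZ,Z'\rangle=\tr(b)\langle Z,Z'\rangle$ for $b\in\Q$
and $Z,Z'\in\cl Z$. As $Y_0\perp\cl Z$, we may approximate $Y_0$ by a finite sum
$\sum b_jZ_j$ with $\tr(b_j)=0$. By \cite{Po3}, the ultrapower $\Q^\omega$ contains a
diffuse abelian subalgebra which is free from the $b_j$. A partition of this
subalgebra into $k$ projections of equal trace reduces each $\|b_j\|_2$ by the factor
$k^{-1/2}$. Lifting it to $\Q$, we obtain a partition for which $\sum q_iY_0q_i$ is
as small as we wish.

It remains to refine this partition so as to make $Y_1$ small. Let $q\in\Q$ be a
projection with $Y=qY_1q\ne0$. The elements of the corner determined by $q$ which
commute with $q\Q q$ are those of $q\cl Z$, and $Y$ is orthogonal to them. So $0$ is
in the closed convex hull of the conjugates of $Y$ by unitaries of $q\Q q$. Hence
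$\|wYw^*-Y\|\ge\|Y\|$ for some such unitary $w$, which we may take to have finite
spectrum. If $p_l$ are its spectral projections and $Y'=\sum p_lYp_l$, then
$\|Y\|\le2\|Y-Y'\|$, and so $\|Y'\|^2\le\frac34\|Y\|^2$. Apply this to each
projection of the partition, and iterate.
\end{proof}

\begin{thm}\label{thm5.5}
Let $\N$ and $\Q$ be irreducible subfactors of a type $II_1$ factor $\M$ whose
Kadison--Kastler distance is $\gamma<1$. Then there is a unitary $n\in\M$ such that
$n\N n^*=\Q$ and
\begin{equation}\label{eq5.6}
\|n-\E_{\N}(n)\|_2\le\sin(\tfrac12\arcsin\gamma).
\end{equation}
\end{thm}

\begin{proof}
Let $q\in\Q$ be a projection, and put $s=2q-1$ and $x=\E_{\N}(s)$. Choose a
self-adjoint $b\in\N$ with $\|s-b\|\le\gamma$. Then
\begin{equation}\label{eq5.7}
1-x^2+(x-b)^2=\E_{\N}((s-b)^2)\le\gamma^2,
\end{equation}
so $x^2\ge c^2+(x-b)^2$. It follows that $x^2\ge c^2$ and $\|(x-b)x^{-1}\|<1$. Thus
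the line segments from $s$ to $b$ and from $b$ to $x$ consist of invertible
self-adjoint operators. The trace of the positive spectral projection is constant
along these segments. Consequently $\E_{\N}(q)=(1+x)/2$ has its spectrum in
\begin{equation}\label{eq5.8}
\Sigma=[0,(1-c)/2]\cup[(1+c)/2,1],
\end{equation}
and its spectral projection for the upper interval has trace $\tr(q)$.

The operators $qeq$ and $eqe=\E_{\N}(q)e$ have equivalent spectral projections away
from $0$. So, for each partition of $1$ in $\Q$, the operator $\sum q_ieq_i$ has its
spectrum in $\Sigma$, and its spectral projection for the upper interval has trace
$\sum\tr(q_i)=1$. Lipschitz functions act continuously on self-adjoint operators in
$\|\cdot\|_{2,\Tr}$. By Lemma \ref{lem5.4}, the average $h$ of $e$ over $\Q$
therefore has the same two properties. Let $f$ be its spectral projection for the
upper interval.

Since $\Tr(f)=1$, there is a partial isometry $W$ with $W^*W=e$ and $WW^*=f$. Then
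$W^*yW=\pi(y)e$ defines an embedding $\pi\colon\Q\to\N$, and $n=W(1)$ satisfies
$yn=n\pi(y)$ for $y\in\Q$. As $nn^*$ commutes with $\Q$, the element $n$ is a unitary.
Thus $n^*\Q n\subseteq\N$ and $f=nen^*$. Also
\begin{equation}\label{eq5.9}
\|\E_{\N}(n)\|_2^2=\|f(1)\|_2^2=\Tr(fe)=\Tr(fh)\ge(1+c)/2,
\end{equation}
which is (\ref{eq5.6}).

Interchanging $\N$ and $\Q$, we obtain a unitary $m$ with $m^*\N m\subseteq\Q$ and
$\|\E_{\Q}(m)\|_2^2>1/2$. The $\Q$-$\N$ bimodules $nL^2(\N)$ and $L^2(\Q)m^*$ are
irreducible, because $n^*\Q n$ and $m^*\N m$ have trivial relative commutants. The
projection of the vector $1$ onto each has squared norm greater than $1/2$. So they
are not orthogonal, and hence they are isomorphic. Their left dimensions are
$[\N:n^*\Q n]$ and $1$ respectively, and thus $n^*\Q n=\N$.
\end{proof}

\begin{cor}\label{cor5.6}
Let $\N$ be a singular subfactor of $\M$, let $u\in\M$ be a unitary, and let $d$ be
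the Kadison--Kastler distance between $\N$ and $u\N u^*$. Then
$\|u-\E_{\N}(u)\|_2\le d$. If $d<1$, then
\begin{equation}\label{eq5.10}
\|u-\E_{\N}(u)\|_2\le\sin(\tfrac12\arcsin d).
\end{equation}
\end{cor}

\begin{proof}
There is nothing to prove if $d=1$. Otherwise apply Theorem \ref{thm5.5} to
$\Q=u\N u^*$. Then $n^*u$ normalizes $\N$ and so lies in $\N$. Hence
$\|\E_{\N}(u)\|_2=\|\E_{\N}(n)\|_2$.
\end{proof}

\begin{rem}\label{rem5.7}
Both estimates are attained whenever $\M$ contains a symmetry $r$ with
$\E_{\N}(r)=0$, as happens for $VN(\bb F_2)\subseteq VN(\bb F_3)$. The choice $u=r$
gives equality in the first. For $u=e^{itr}$ with $0\le t<\pi/4$, we have
$\|u-\E_{\N}(u)\|_2=\sin t$. If $w\in\N$ is unitary, then $u$ and $wu^*w^*$ both have
spectrum in the arc $[-t,t]$, so their product has spectrum in $[-2t,2t]$. Thus
$\|uwu^*-(\cos2t)w\|\le\sin2t$, and likewise with $u^*$ in place of $u$. By convexity,
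$d\le\sin2t$, and so (\ref{eq5.10}) is an equality. $\hfill\square$
\end{rem}

\begin{rem}\label{rem5.8}
For masas, we have reached the constant $1$ in every norm when the masa is singular,
and for every masa when the norm is the operator norm. We have not been able to decide
whether it holds for all masas and all norms. For singular subfactors the constant $1$
fails in the 2-norm, \cite{GW}. Does it hold in the operator norm, that is, can the
left hand side of the first estimate in Corollary \ref{cor5.6} be replaced by
$d_\infty(u,\N)$? $\hfill\square$
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ch1} E. Christensen, Perturbations of type I von Neumann algebras,
J. London Math. Soc. (2) {\bf 9} (1975), 395--405.

\bibitem{Ch2} E. Christensen, Perturbations of operator algebras II,
Indiana Univ. Math. J. {\bf 26} (1977), 891--904.

\bibitem{Ch3} E. Christensen, Subalgebras of a finite algebra,
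Math. Ann. {\bf 243} (1979), 17--29.

\bibitem{DK} C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation
III, SIAM J. Numer. Anal. {\bf 7} (1970), 1--46.

\bibitem{Dix} J. Dixmier, Sous-anneaux ab\'eliens maximaux dans les facteurs de type
fini, Ann. of Math. {\bf 59} (1954), 279--286.

\bibitem{FHNS} J. Fang, D. Hadwin, E. Nordgren and J. Shen, Tracial gauge norms on
finite von Neumann algebras satisfying the weak Dixmier property,
J. Funct. Anal. {\bf 255} (2008), 142--183.

\bibitem{GK} I. Ghosh and S. Kumar, Kadison--Kastler distance and interior angle for
masas: connections with entropy and probabilistic index, arXiv:2609.38206.

\bibitem{GW} P. Grossman and A. Wiggins, Strong singularity for subfactors,
Bull. London Math. Soc. {\bf 42} (2010), 607--620.

\bibitem{Jo} V. F. R. Jones, Index for subfactors,
Invent. Math. {\bf 72} (1983), 1--25.

\bibitem{JP} V. F. R. Jones and S. Popa, Some properties of MASAs in factors, in
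Invariant subspaces and other topics, Birkh\"auser, 1982, 89--102.

\bibitem{KK} R. V. Kadison and D. Kastler, Perturbations of von Neumann algebras I:
stability of type, Amer. J. Math. {\bf 94} (1972), 38--54.

\bibitem{Ph} J. Phillips, Perturbations of type I von Neumann algebras,
Pacific J. Math. {\bf 52} (1974), 505--511.

\bibitem{Po1} S. Popa, On a problem of R. V. Kadison on maximal abelian
$*$-subalgebras in factors, Invent. Math. {\bf 65} (1981), 269--281.

\bibitem{Po2} S. Popa, Singular maximal abelian $*$-subalgebras in continuous von
Neumann algebras, J. Funct. Anal. {\bf 50} (1983), 151--166.

\bibitem{Po3} S. Popa, Free-independent sequences in type $II_1$ factors and related
problems, Ast\'erisque {\bf 232} (1995), 187--202.

\bibitem{Po4} S. Popa, On the distance between MASA's in type $II_1$ factors,
Fields Inst. Commun. {\bf 30} (2001), 321--324.

\bibitem{PSS} S. Popa, A. M. Sinclair and R. R. Smith, Perturbations of subalgebras of
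type $II_1$ factors, J. Funct. Anal. {\bf 213} (2004), 346--379.

\bibitem{RSS} G. Robertson, A. M. Sinclair and R. R. Smith, Strong singularity for
subalgebras of finite factors, Internat. J. Math. {\bf 14} (2003), 235--258.

\bibitem{SS1} A. M. Sinclair and R. R. Smith, Strongly singular masas in type $II_1$
factors, Geom. Funct. Anal. {\bf 12} (2002), 199--216.

\bibitem{SS2} A. M. Sinclair and R. R. Smith, Unitary perturbations of masas in type
$II_1$ factors, arXiv:math/0111330.

\bibitem{SSWW} A. M. Sinclair, R. R. Smith, S. A. White and A. Wiggins, Strong
singularity of singular masas in $II_1$ factors,
Illinois J. Math. {\bf 51} (2007), 1077--1084.

\end{thebibliography}

\end{document}
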